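\documentclass[10pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The optimal remainder in a pointwise inequality]{The optimal remainder in a pointwise inequality for fractional laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'ordoba and Mart\'inez proved a pointwise convexity inequality for fractional Laplace-Beltrami operators on closed manifolds. We extend it to convex functions of $f$ and $|\nabla f|$, and we determine the best dimension-free remainder under any lower bound on the Ricci curvature. In particular, the nonlinear lower bound of Constantin and Vicol holds on every closed manifold, and we compute its optimal dimension-free constant. A companion inequality for pairs of points gives global regularity for the critical surface quasi-geostrophic equation on every closed oriented surface. Both inequalities come from comparison with a problem on the real line.
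\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the pointwise inequality
\begin{equation}\label{ineq}
\phi'(f(x))\,\Lambda^{\alpha}f(x)-\Lambda^{\alpha}(\phi(f))(x)\geq 0,
\end{equation}
where $\phi$ is convex and $\Lambda^\alpha=(-\Delta)^{\alpha/2}$. It is due to A. C\'ordoba and D. C\'ordoba \cite{CC} in $\R^n$ and $\mathbb{T}^n$, and to C\'ordoba and Mart\'inez \cite{CM} on closed Riemannian manifolds. Other operators were treated in \cite{CI,CS}. Recently Caselli and Gennaioli \cite{CG} wrote the left side exactly in terms of the Caffarelli-Silvestre extension of $f$.

In flat space much of the strength of \eqref{ineq} comes from applying it to derivatives and finite differences of $f$. This uses the commutation of $\Lambda^\alpha$ with translations, which a general manifold does not offer. The following two problems show what is needed in their place.

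\subsection{Nonlinear lower bounds}

Constantin and Vicol \cite{CV} found that in $\R^n$ the inequality improves for gradients:
\begin{equation}\label{cv}
\nabla f\cdot\nabla\Lambda^\alpha f-\frac12\Lambda^\alpha|\nabla f|^2\geq c(n,\alpha)\frac{|\nabla f|^{2+\alpha}}{\|f\|_\infty^\alpha}.
\end{equation}
Alonso-Or\'an, C\'ordoba and Mart\'inez \cite{ACM1} proved a version on the round sphere, using rotations and their integral representation \cite{ACM2}. It holds where $|\nabla f|\geq C\|f\|_\infty$, with an error $O(\|\nabla f\|_\infty^2)$. On general manifolds \cite{CG} gives a Bochner-type identity for the left side of \eqref{cv}, and Caselli \cite{Ca} derived bounds like \eqref{cv} on $\mathbb{T}^2$ from the identities of that paper. To our knowledge the best dimension-free constant has not been determined, even in the flat case. We obtain it from a single optimal inequality that also contains \eqref{ineq}.

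\subsection{The quasi-geostrophic equation on a surface}

Consider, on a closed oriented surface, the critical problem
\begin{equation}\label{sqg}
\left\{\begin{array}{l}
\theta_t+u\cdot\nabla\theta+\Lambda\theta=0,\qquad u=\nabla^\perp\Lambda^{-1}\theta,\\
\theta(\cdot,0)=\theta_0,
\end{array}\right.
\end{equation}
where $\Lambda^{-1}$ vanishes on constants and $\perp$ is rotation by a right angle. Global regularity is known in the flat case \cite{KNV,CVa,CV}, in bounded planar domains \cite{CIN}, and on the round sphere \cite{ACM1}, where the proof relies on the isometry group. We know of no earlier result for an arbitrary metric. We prove one by means of an inequality that compares $\Lambda^\alpha f$ at two points.

\section{Statement of results}

Let $(M,g)$ be closed and connected, with heat semigroup $P_t=e^{t\Delta}$, and let $0<\alpha<2$. For smooth $f$ the spectral definition of $\Lambda^\alpha$ agrees with
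\begin{equation}\label{sub}
\Lambda^\alpha f=\int_0^\infty(f-P_tf)\,d\nu(t),\qquad d\nu(t)=\frac{\alpha/2}{\Gamma(1-\alpha/2)}\frac{dt}{t^{1+\alpha/2}},
\end{equation}
and we use \eqref{sub} as the definition for less regular functions. We write $\osc f=\max f-\min f$.

Fix $\kappa\in\R$ and $a<b$. Let $\gamma_t$ be the centred Gaussian measure on $\R$ of variance
\[\sigma_t^2=\frac{1-e^{-2\kappa t}}{\kappa}\qquad(\sigma_t^2=2t\text{ if }\kappa=0).\]
Let $\Phi\in\mathcal{C}^2(\R\times[0,\infty))$ be convex, and nondecreasing in its second variable. Given $(s,p)$, denote by $\Phi_1,\Phi_2$ its partial derivatives at $(s,p)$. For Lipschitz $h:\R\to[a,b]$ put
\[J_t(h)=\int_\R\Big[\Phi(h,|h'|)-\Phi(s,p)-\Phi_1(h-s)-\Phi_2(e^{-\kappa t}h'-p)\Big]d\gamma_t,\]
and define
\[V_t=\inf_hJ_t(h),\qquad \mathcal{R}(s,p)=\int_0^\infty V_t\,d\nu(t).\]
Thus $\mathcal{R}$ depends only on $\Phi,\alpha,\kappa,a,b$, and not on the manifold or its dimension.

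\begin{theorem}\label{one}
Suppose that $\Ric\geq\kappa g$ and that $f:M\to[a,b]$ is smooth. Given $x\in M$, write $f(x)=s$ and $\nabla f(x)=pe$ with $p\geq0$ and $|e|=1$. Then
\begin{equation}\label{main}
\Phi_1\,\Lambda^\alpha f(x)+\Phi_2\,e\cdot\nabla\Lambda^\alpha f(x)-\Lambda^\alpha\big(\Phi(f,|\nabla f|)\big)(x)\geq\mathcal{R}(s,p).
\end{equation}
\end{theorem}

By convexity $V_t\geq0$ if $\kappa\geq0$ or $\Phi_2=0$, and in these cases the proof only requires $\Phi\in\mathcal{C}^1$. For $\Phi(s,p)=\phi(s)$ the choice $h\equiv s$ gives $\mathcal{R}=0$ for every $\kappa$. This is the theorem of \cite{CM}, apart from the local case $\alpha=2$. The next result says that the remainder cannot be improved.

\begin{theorem}\label{two}
Let $a<s<b$ and $p>0$. Then $\mathcal{R}(s,p)$ is the infimum of the left side of \eqref{main} over all closed manifolds with $\Ric\geq\kappa g$, all smooth $f:M\to[a,b]$, and all points with $f(x)=s$ and $|\nabla f(x)|=p$. The infimum is unchanged if $M$ is required to have constant sectional curvature and $\Ric=\kappa g$.
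\end{theorem}

The infimum runs over all dimensions. We do not determine the best remainder in a fixed dimension.

The choice $\Phi=p^2/2$ leads to an explicit constant. Put
\[\ell(r)=\int_{-r}^r\big(1-e^{(y^2-r^2)/2}\big)dy,\qquad
C_\alpha=\frac{2^{\alpha/2}}{(1+\alpha)\Gamma(1-\frac\alpha2)}\int_0^\infty\ell(r)^{1+\alpha}\,\frac{re^{-r^2/2}}{\sqrt{2\pi}}\,dr.\]

\begin{corr}\label{cor}
Suppose that $\Ric\geq-Kg$ with $K\geq0$, and that $f$ is smooth with $m=\osc f>0$. Then at every point
\[\nabla f\cdot\nabla\Lambda^\alpha f-\frac12\Lambda^\alpha|\nabla f|^2\geq C_\alpha\frac{|\nabla f|^{2+\alpha}}{m^\alpha}-3K^{\alpha/2}|\nabla f|\big(|\nabla f|+\sqrt K\,m\big).\]
No larger constant than $C_\alpha$ works in all dimensions, even for flat tori. For $\alpha=1$,
\[C_1=\frac2\pi\Big(1-\frac{\log(1+\sqrt2)}{3\sqrt2}\Big)=0.504\ldots\]
\end{corr}

We turn to pairs of points. By a \emph{modulus} we mean an increasing, concave, Lipschitz function $\omega$ on $[0,\infty)$, of class $\mathcal{C}^2$ on $(0,\infty)$, with $\omega(0)=0$. We extend it to $\R$ as an odd function, and $\Lambda_\R^\alpha\omega$ is defined by \eqref{sub} on the line. A function $f$ \emph{obeys} $\omega$ if $|f(x)-f(y)|\leq\omega(d(x,y))$ for all $x,y$.

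\begin{theorem}\label{three}
Suppose that $\dim M\geq2$ and $\Ric\geq-Kg$ with $K\geq0$. Let $f$ be smooth and obey $\omega$. If $f(x)-f(y)=\omega(\xi)$ with $\xi=d(x,y)>0$, then
\[\Lambda^\alpha f(x)-\Lambda^\alpha f(y)\geq2^\alpha\Lambda_\R^\alpha\omega(\xi)-3K^{\alpha/2}\big(\omega(\xi)+\sqrt K\,\xi\osc f\big).\]
\end{theorem}

For $K=0$ and $\alpha=1$ this is exactly the bound obtained in the flat case by Kiselev, Nazarov and Volberg \cite{KNV}; see \cite{ACh} for other nonlocal operators in $\R^n$. It allows us to carry their method over to any metric.

\begin{theorem}\label{four}
Let $(M,g)$ be a closed connected oriented surface. For every $\theta_0\in\mathcal{C}^\infty(M)$, problem \eqref{sqg} has a unique solution $\theta\in\mathcal{C}^\infty(M\times[0,\infty))$. Moreover, with $C=C(M,g)$,
\begin{equation}\label{lip}
\sup_{t\geq0}\|\nabla\theta(t)\|_\infty\leq(1+\|\nabla\theta_0\|_\infty)\exp\exp\big(C(1+\osc\theta_0)\big).
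\end{equation}
\end{theorem}

\section{Proof of theorem \ref{one}}

Let $\gamma$ and $N$ be the density and the distribution function of the standard Gaussian law, and let $I=\gamma\circ N^{-1}$, with $I(0)=I(1)=0$. We use two inequalities of Bakry and Ledoux \cite{BL} (see also \cite[\S\S8.5--8.6]{BGL}). If $\Ric\geq\kappa g$, $\psi:M\to[0,1]$ is smooth and $t>0$, then
\begin{equation}\label{bl}
I(P_t\psi)\leq P_t\sqrt{I(\psi)^2+\sigma_t^2|\nabla\psi|^2},\qquad
|\nabla P_t\psi|\leq\frac{e^{-\kappa t}}{\sigma_t}I(P_t\psi).
\end{equation}
The heat kernel is smooth, so the second one extends to indicator functions. It also gives
\begin{equation}\label{grad}
|\nabla P_tf|\leq\frac{e^{-\kappa t}}{\sqrt{2\pi}\,\sigma_t}\osc f,
\end{equation}
where the coefficient decreases with $t$. On the line, if $\zeta\geq0$ is continuous, even, integrable and nonincreasing on $[0,\infty)$, then integration over its superlevel intervals shows that
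\begin{equation}\label{layer}
\Big|\int_\R h'\zeta\,dz\Big|\leq\zeta(0)\osc h
\end{equation}
for every bounded Lipschitz $h$.

We first check that both sides of \eqref{main} make sense. Let $Y$ be a smooth vector field with $|Y|\leq1$ and $Y(x)=e$. The smooth function $\Phi(s,p)+\Phi_1(f-s)+\Phi_2(Y\cdot\nabla f-p)$ touches $\Phi(f,|\nabla f|)$ from below at $x$. Hence the left side is well defined in $(-\infty,\infty]$.

As for the right side, $V_t$ is upper semicontinuous in $t$. If $p=0$, then $V_t\leq J_t(s)=0$. If $p>0$, then $a<s<b$, and we fix a smooth $h_0:\R\to[a,b]$ equal to $s+pz$ near $0$ and to $s$ outside a compact set. Taylor's formula for $t\leq1$, and \eqref{layer} for $t\geq1$, give
\begin{equation}\label{hzero}
V_t\leq J_t(h_0)\leq C\min(t,1).
\end{equation}
So $\mathcal{R}(s,p)$ is well defined in $[-\infty,\infty)$.

The main step is Ehrhard's Gaussian rearrangement \cite{Eh}, performed with respect to the heat kernel. The point is that it lowers the energy and raises the bound for $|\nabla P_tf|$ at the same time.

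\begin{lemma}\label{rearr}
Let $f:M\to[a,b]$ be a Morse function, $x\in M$ and $t>0$. There is a nondecreasing Lipschitz function $h:\R\to[a,b]$ such that
\begin{gather*}
P_tf(x)=\int h\,d\gamma_t,\qquad |\nabla P_tf(x)|\leq e^{-\kappa t}\int h'\,d\gamma_t,\\
P_t\big(\Phi(f,|\nabla f|)\big)(x)\geq\int\Phi(h,h')\,d\gamma_t.
\end{gather*}
\end{lemma}

\begin{proof}
Let $G=G(x,\cdot,t)>0$ be the heat kernel, and put $F(\lambda)=\int_{\{f\leq\lambda\}}G$. This is a homeomorphism of $[\min f,\max f]$ onto $[0,1]$. Away from the finitely many critical values it is smooth, and by the coarea formula
\[F'(\lambda)=\int_{\{f=\lambda\}}\frac{G}{|\nabla f|}>0.\]
Put $\Sigma(\lambda)=\int_{\{f=\lambda\}}G$. Then $\Sigma/F'$ is the mean of $|\nabla f|$ on $\{f=\lambda\}$ for the probability density $G/(F'|\nabla f|)$.

Take a smooth nondecreasing $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Apply the first inequality of \eqref{bl} to $\psi=\chi((f-\lambda)/\epsilon)$, bound the square root by $I(\psi)+\sigma_t|\nabla\psi|$, and let $\epsilon\to0$. Since $I(1-F)=I(F)$, we obtain $I(F(\lambda))\leq\sigma_t\Sigma(\lambda)$ at regular values.

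Define $h(z)=F^{-1}(N(z/\sigma_t))$. Its law under $\gamma_t$ is $F'(\lambda)d\lambda$, which gives the first assertion. Except at finitely many points, with $\lambda=h(z)$,
\[h'(z)=\frac{I(F(\lambda))}{\sigma_tF'(\lambda)}\leq\frac{\Sigma(\lambda)}{F'(\lambda)}\leq\|\nabla f\|_\infty,\]
so $h$ is Lipschitz. Jensen's inequality on each level set and the monotonicity of $\Phi$ give
\[P_t\big(\Phi(f,|\nabla f|)\big)(x)\geq\int\Phi\Big(\lambda,\frac{\Sigma}{F'}\Big)F'\,d\lambda\geq\int\Phi(h,h')\,d\gamma_t.\]
Finally, write $f=\min f+\int_{\min f}^{\max f}1_{\{f>\lambda\}}d\lambda$. The second inequality of \eqref{bl} yields
\[|\nabla P_tf(x)|\leq\frac{e^{-\kappa t}}{\sigma_t}\int I(F(\lambda))\,d\lambda=e^{-\kappa t}\int h'\,d\gamma_t.\qedhere\]
\end{proof}

For smooth $f$ we have $\|f-P_tf\|_{\mathcal{C}^1}\leq C\min(t,1)$, so \eqref{sub} may be differentiated under the integral sign. The left side of \eqref{main} is therefore $\int_0^\infty E_t\,d\nu$, where
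\begin{equation}\label{Et}
E_t=P_t\big(\Phi(f,|\nabla f|)\big)(x)-\Phi(s,p)-\Phi_1(P_tf(x)-s)-\Phi_2(e\cdot\nabla P_tf(x)-p).
\end{equation}
Regard $t,x,s,p,e$ as fixed parameters in this expression. Since $\Phi_2\geq0$, Lemma \ref{rearr} gives $E_t\geq J_t(h)\geq V_t$ for every Morse function with values in $[a,b]$. Such functions are $\mathcal{C}^1$-dense among smooth functions with values in $[a,b]$, and \eqref{Et} is continuous in the $\mathcal{C}^1$ norm. Hence $E_t\geq V_t$ for our $f$, and integration against $\nu$ proves the theorem.

\section{Proof of theorem \ref{two}}

Given $\rho>\mathcal{R}(s,p)$, we construct an example with $\int E_t\,d\nu<\rho$. The difficulty is that the minimizers of $J_t$ change with $t$, while we have only one function $f$ at our disposal. In high dimension, however, the heat kernels at different times concentrate near different spheres, and we can place a different profile near each one.

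\subsection{The profiles}

Let $\mathcal{H}$ be the set of smooth $h:\R\to[a,b]$ such that $h-s$ has compact support. By mollification and truncation, $V_t=\inf_{\mathcal{H}}J_t$. Choose a $\mathcal{C}^1$-dense sequence $h_0,h_1,\dots$ in $\mathcal{H}$, with $h_0$ as in \eqref{hzero}. The continuous functions $V_t^L=\min_{j\leq L}J_t(h_j)$ decrease to $V_t$. By \eqref{hzero} and monotone convergence we can fix $L$ with $\int V^L_t\,d\nu<\rho$. Convexity gives $J_t(h)\geq\Phi_2(1-e^{-\kappa t})\int h'd\gamma_t$. Together with \eqref{layer} and \eqref{hzero}, this shows that $|V_t^L|\leq C\min(t,1)$.

For $0<\delta<1$, cover $[0,\infty)$ by $[0,\delta)$, $(1/\delta,\infty)$ and the open sets
\[\{0<t<2/\delta:\ J_t(h_j)<V_t^L+\delta\min(t,1)\},\qquad 0\leq j\leq L.\]
Let $\chi_-,\chi_+,\chi_0,\dots,\chi_L$ be a subordinate smooth partition of unity, and put
\[H(z,t)=\chi_-(t)h_0(z)+\chi_+(t)s+\sum_{j=0}^L\chi_j(t)h_j(z).\]
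The functional $J_t$ is convex, so
\[J_t(H(\cdot,t))\leq V_t^L+\min(t,1)\big(\delta+C1_{\{t<\delta\}\cup\{t>1/\delta\}}\big)\]
with $C$ independent of $\delta$. We may therefore fix $\delta$ so that
\begin{equation}\label{profile}
\int_0^\infty J_t(H(\cdot,t))\,d\nu(t)<\rho.
\end{equation}
Let $\tau(t)=(1-e^{-\kappa t})/\kappa$, with $\tau(t)=t$ if $\kappa=0$. Define $U:\R\times[0,\infty)\to[a,b]$ by $U(z,\tau(t))=H(z,t)$, and by $U(z,v)=s$ when $v$ is outside the range of $\tau$. Then $U$ is smooth, $U-s$ has compact support, and $U=s+pz$ near the origin.

\subsection{Space forms of large dimension}

Let $X_n$ be the simply connected space form of dimension $n\geq2$ and curvature $k=\kappa/(n-1)$. Fix a point $o$ and a unit vector $e$ at $o$. Let $S$ solve $S''+kS=0$, $S(0)=0$, $S'(0)=1$. In polar coordinates $(r,\vartheta)$ about $o$ define the smooth functions
\[z=S(r)\,\vartheta\cdot e,\qquad v=\frac1{n-1}\int_0^rS\geq0,\qquad w=S'(r)=1-\kappa v.\]
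They satisfy $\nabla^2z=-kzg$, $\nabla^2w=-kwg$, and
\begin{gather*}
\Delta z=-\frac{n\kappa z}{n-1},\qquad\Delta v=\frac{nw}{n-1},\\
|\nabla z|^2=1-\frac{\kappa z^2}{n-1},\qquad\nabla z\cdot\nabla v=\frac{zw}{n-1},\qquad|\nabla v|^2=\frac{v(2-\kappa v)}{n-1}.
\end{gather*}
Consequently $\Delta[Q(z,v)]=(\mathcal{L}_nQ)(z,v)$ for every polynomial $Q$, where $\mathcal{L}_n$ does not raise the degree and its coefficients converge to those of
\[\mathcal{L}=\partial_z^2-\kappa z\partial_z+(1-\kappa v)\partial_v.\]
The functions $Q(z,v)$ grow at most exponentially in $r$. Uniqueness for the heat equation in that class gives
\[P_t[Q(z,v)](o)=(e^{t\mathcal{L}_n}Q)(0,0)\longrightarrow(e^{t\mathcal{L}}Q)(0,0)=\int Q(z,\tau(t))\,d\gamma_t(z)\]
as $n\to\infty$. The limit measure is determined by its moments. So the law of $(z,v)$ under the heat kernel at $o$ converges weakly to $\gamma_t\otimes\delta_{\tau(t)}$. The same formula shows that, uniformly in $n$,
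\begin{equation}\label{small}
P_t(z^2+v)(o)\leq Ct\qquad(t\leq1).
\end{equation}

Take $f=U(z,v)$, so that $f(o)=s$ and $\nabla f(o)=pe$. The field $Z=w\nabla z-z\nabla w$ is Killing, so it commutes with $P_t$. It satisfies
\[Z(o)=e,\qquad Zz=w,\qquad Zv=\frac z{n-1},\qquad|Z|^2=w^2+kz^2.\]
Thus \eqref{Et} becomes $E_t=P_t\Psi_n(o)$, with
\[\Psi_n=\Phi(f,|\nabla f|)-\Phi(s,p)-\Phi_1(f-s)-\Phi_2(Zf-p).\]
The identities above give, uniformly on $X_n$,
\[|\nabla f|^2=U_z^2+O(1/n),\qquad Zf=(1-\kappa v)U_z+O(1/n).\]
Since $1-\kappa\tau(t)=e^{-\kappa t}$, weak convergence shows that $E_t\to J_t(H(\cdot,t))$ for each $t$. Because $U=s+pz$ near the origin, we also have $|\Psi_n|\leq C\min(1,z^2+v)$ uniformly in $n$. By \eqref{small}, $|E_t|\leq C\min(t,1)$. Dominated convergence and \eqref{profile} now give $\int E_t\,d\nu<\rho$ for some $n$, which we fix. If $\kappa>0$, then $X_n$ is a sphere and the proof is complete.

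\subsection{Closed quotients}

If $\kappa\leq0$, then $X_n$ covers closed manifolds $M_j$ whose injectivity radii tend to infinity. For $\kappa=0$ these are tori. For $\kappa<0$ they exist because there are closed hyperbolic manifolds in every dimension \cite{Bo}, and their fundamental groups are residually finite.

Since $f-s$ has compact support, for large $j$ we can transplant $f$ to $M_j$, extending it by $s$. Its lift $f_j$ to $X_n$ agrees with $f$ on balls that exhaust $X_n$, and has the same $\mathcal{C}^1$ bounds. The quantity \eqref{Et} on $M_j$ is $E_t^j=P_t\Psi^j(o)$, where $\Psi^j$ is formed like $\Psi_n$ from $f_j$. As $|Z|\leq1-\kappa v$, we have $|\Psi^j|\leq Cv$ with $C$ independent of $j$. Hence $E_t^j\to E_t$ for each $t$, and $|E_t^j|\leq Ct$ for $t\leq1$. For $t\geq1$, \eqref{grad} on $M_j$ gives $|E_t^j|\leq C$. By dominated convergence, $\int E_t^j\,d\nu<\rho$ for large $j$, as required.

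\section{Proof of corollary \ref{cor}}

Take $\Phi=p^2/2$, $[a,b]=f(M)$ and $\kappa=-K$. We may assume $p>0$, since at a critical point the left side is nonnegative by \eqref{sub}. Then
\begin{equation}\label{quad}
2J_t(h)=\int(h'-pe^{Kt})^2d\gamma_t-p^2(e^{2Kt}-1).
\end{equation}
So we need the nonincreasing function
\[\beta(l)=\inf\Big\{\int_\R(1-h')^2\gamma\,dy:\ \osc h\leq l\Big\}.\]
Let $q_r(y)=\min(1,e^{(y^2-r^2)/2})$. Then $q_r\gamma=\min(\gamma,\gamma(r))$, and $\ell(r)=\int(1-q_r)dy$ increases from $0$ to $\infty$. If $\osc h\leq\ell(r)$, the inequality $(1-h')^2\geq2q_r(1-h')-q_r^2$ and \eqref{layer} give
\[\int(1-h')^2\gamma\geq\int(2q_r-q_r^2)\gamma-2\gamma(r)\ell(r)=\int q_r^2\gamma,\]
with equality when $h'=1-q_r$. Thus $\beta(\ell(r))=\int q_r^2\gamma$, whose derivative in $r$ is $-2\gamma(r)\ell'(r)$.

For $K=0$, rescaling \eqref{quad} shows that $V_t$ equals $V_t^0=\frac12p^2\beta\big(m/(p\sqrt{2t})\big)$. The substitution $l=m/(p\sqrt{2t})$ and two integrations by parts yield
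\begin{align*}
\int_0^\infty V_t^0\,d\nu&=\frac{\alpha\,2^{\alpha/2}}{2\Gamma(1-\frac\alpha2)}\frac{p^{2+\alpha}}{m^\alpha}\int_0^\infty\beta(l)l^{\alpha-1}dl,\\
\int_0^\infty\beta(l)l^{\alpha-1}dl&=\frac2\alpha\int_0^\infty\ell^\alpha\ell'\gamma\,dr=\frac{2}{\alpha(1+\alpha)}\int_0^\infty\ell^{1+\alpha}r\gamma\,dr.
\end{align*}
Hence $\mathcal{R}=C_\alpha p^{2+\alpha}/m^\alpha$, and Theorems \ref{one} and \ref{two} give the inequality and its optimality.

For $K>0$, put $T=1/(2K)$. Direct integration, together with $\Gamma(2-\frac\alpha2)>0.88$ and $\Gamma(1-\frac\alpha2)\geq1$, gives
\begin{equation}\label{split}
\int_0^T2Kt\,d\nu\leq3K^{\alpha/2},\qquad\int_T^\infty d\nu\leq3K^{\alpha/2},\qquad\frac{e^{Kt}}{\sqrt{2\pi}\,\sigma_t}\leq\sqrt K\quad(t\geq T).
\end{equation}
Since $e^{Kt}\sigma_t\geq\sqrt{2t}$ and $\beta$ is nonincreasing, \eqref{quad} gives
\[V_t\geq V_t^0-\tfrac12p^2(e^{2Kt}-1)\geq V_t^0-2Ktp^2\qquad(t\leq T).\]
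For $t\geq T$ we expand the square in \eqref{quad}, drop $h'^2$ and use \eqref{layer}. This gives $V_t\geq\frac12p^2-\sqrt Kmp\geq V_t^0-\sqrt Kmp$. Integrating with \eqref{split} produces the stated error.

Finally, write $\ell(r)^2$ as a double integral and integrate first in $e^{-r^2/2}\in(0,1)$:
\[2\pi C_1=\int_0^\infty\ell^2re^{-r^2/2}dr=8\int_0^\infty\!\!\int_0^y\Big(\frac{e^{-y^2/2}}2-\frac{e^{-y^2+\eta^2/2}}6\Big)d\eta\,dy=4-\frac43\int_0^1\frac{d\lambda}{2-\lambda^2}.\]
The last integral equals $\log(1+\sqrt2)/\sqrt2$.

\section{Proof of theorem \ref{three}}

We use the following case of a theorem of Andrews and Clutterbuck \cite[Theorem 1]{AC}. Let $M$ have dimension $n$, diameter $D$ and $\Ric\geq-Kg$. Let $\varphi(z,t)$ be smooth on $[0,D/2]\times[0,\infty)$, with $\varphi(0,t)=0$, $\varphi_z\geq0$ and
\begin{equation}\label{ac}
\varphi_t\geq\varphi_{zz}+\sqrt{(n-1)K}\tanh\Big(z\sqrt{K/(n-1)}\Big)\varphi_z.
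\end{equation}
If the bound $|P_tf(x)-P_tf(y)|\leq2\varphi(d(x,y)/2,t)$ holds for all $x,y$ at $t=0$, then it holds for all $t>0$.

Let $\omega_t=e^{4t\partial^2}\omega$. Gaussian convolution preserves the class of even nonnegative functions that are nonincreasing on $(0,\infty)$, and $\omega'$ belongs to it. Hence $\omega_t$ is odd, nondecreasing, and concave on $[0,\infty)$. On that half-line it decreases with $t$, and
\[0\leq r\omega_t'(r)\leq\omega_t(r)\leq\omega(r).\]
By Dini's theorem, $\omega_\epsilon(r)/r\to\omega(r)/r$ uniformly on $[0,D]$ as $\epsilon\to0$. Given $\eta>0$, we thus have $(1+\eta)\omega_\epsilon\geq\omega$ on $[0,D]$ for small $\epsilon$. The function
\[\varphi(z,t)=\tfrac12(1+\eta)e^{Kt}\omega_{t+\epsilon}(2z)\]
satisfies $\varphi_t=\varphi_{zz}+K\varphi\geq\varphi_{zz}+Kz\varphi_z$, which implies \eqref{ac}. Letting $\epsilon\to0$ and then $\eta\to0$, we obtain
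\[P_tf(x)-P_tf(y)\leq e^{Kt}\omega_t(\xi).\]
Let $T=1/(2K)\in(0,\infty]$. Using this bound for $t\leq T$, and \eqref{grad} and \eqref{split} for $t>T$, we find
\[P_tf(x)-P_tf(y)\leq\omega_t(\xi)+\begin{cases}2Kt\,\omega(\xi)&\text{if }t\leq T,\\ \sqrt K\,\xi\osc f&\text{if }t>T.\end{cases}\]
Subtract both sides from $f(x)-f(y)=\omega(\xi)$ and integrate against $\nu$. Since $\int(\omega-\omega_t)\,d\nu=2^\alpha\Lambda^\alpha_\R\omega$, the theorem follows from \eqref{split}.

\section{Proof of theorem \ref{four}}

We follow the scheme of \cite{KNV}, with Theorem \ref{three} in place of the explicit kernel. Constants now depend on $(M,g)$, and we fix $K\geq0$ with $\Ric\geq-Kg$.

\subsection{The velocity}

The heat kernel of a closed surface satisfies \cite{CLY,Hs}
\[|\nabla_x^jG(x,y,t)|\leq Ct^{-1-j/2}e^{-d(x,y)^2/(Ct)}\qquad(j=1,2,\ \ 0<t\leq1).\]
Suppose that $\theta$ obeys a modulus $\omega$. Integrate $\nabla_x^jG$ against $\theta(y)-\theta(x)$ and use $\omega(d)\leq(1+d/\sqrt t)\,\omega(\sqrt t)$. This gives
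\begin{equation}\label{heat}
\|\nabla^jP_t\theta\|_\infty\leq Ct^{-j/2}\omega(\sqrt t)\qquad(j=1,2)
\end{equation}
for $t\leq1$. For $t\geq1$ the spectral gap gives $\|\nabla^jP_t\theta\|_\infty\leq Ce^{-\lambda_1t}\osc\theta$. As $\osc\theta\leq C\omega(1)$, \eqref{heat} holds for all $t>0$. The velocity is
\begin{equation}\label{vel}
u=\frac1{\sqrt\pi}\int_0^\infty\nabla^\perp P_t\theta\,\frac{dt}{\sqrt t}.
\end{equation}
Let $c:[0,\xi]\to M$ be a unit speed geodesic. Since $\perp$ is parallel, the increment of $\nabla^\perp P_t\theta\cdot c'$ along $c$ is at most $\min(2\|\nabla P_t\theta\|_\infty,\xi\|\nabla^2P_t\theta\|_\infty)$. Therefore there is $A=A(M,g)>0$ such that
\begin{equation}\label{drift}
\begin{gathered}
|u(c(\xi))\cdot c'(\xi)-u(c(0))\cdot c'(0)|\leq A\,\Omega_\omega(\xi),\\
\Omega_\omega(\xi)=\int_0^\xi\frac{\omega(\eta)}\eta d\eta+\xi\int_\xi^\infty\frac{\omega(\eta)}{\eta^2}d\eta.
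\end{gathered}
\end{equation}

\subsection{Local existence and continuation}

For even $k\geq4$ use the norm $\|\theta\|_{H^k}=\|(1-\Delta)^{k/2}\theta\|_2$. Elliptic regularity gives $\|u\|_{H^k}\leq C_k\|\theta\|_{H^k}$. The commutator $[(1-\Delta)^{k/2},u\cdot\nabla]\theta$ is a sum of products of $\nabla^iu$ and $\nabla^j\theta$ with smooth coefficients, where $i,j\leq k$ and $i+j\leq k+1$. By Moser's product estimates \cite[Chapter 13, \S3]{Ta}, its $L^2$ norm is at most $C_k(\|u\|_{\mathcal{C}^1}\|\theta\|_{H^k}+\|\theta\|_{\mathcal{C}^1}\|u\|_{H^k})$. Since $\operatorname{div}u=0$ and $\Lambda$ is nonnegative and commutes with $\Delta$,
\begin{equation}\label{energy}
\frac d{dt}\|\theta\|_{H^k}^2\leq C_k\big(\|u\|_{\mathcal{C}^1}+\|\theta\|_{\mathcal{C}^1}\big)\|\theta\|_{H^k}^2.
\end{equation}
The same estimate holds for the Galerkin approximations in eigenfunctions of $\Delta$. The bracket is at most $C\|\theta\|_{H^4}$, so all their $H^k$ norms are bounded on an interval whose length depends only on $\|\theta_0\|_{H^4}$. Compactness gives a smooth solution there. It is unique, because two smooth solutions satisfy
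\[\frac d{dt}\|\theta_1-\theta_2\|_2^2\leq2\|\nabla\theta_2\|_\infty\|\theta_1-\theta_2\|_2^2.\]
At a spatial maximum we have $\nabla\theta=0$ and $\Lambda\theta\geq0$, and symmetrically at a minimum. Hence $\theta$ stays between $\min\theta_0$ and $\max\theta_0$.

Now split \eqref{vel} at $\delta=(e+\|\theta\|_{H^4})^{-2}$ and at $1$. Use $\|P_t\theta\|_{\mathcal{C}^2}\leq C\|\theta\|_{H^4}$ on the first piece, \eqref{heat} with linear $\omega$ on the second, and exponential decay on the third. We get
\[\|u\|_{\mathcal{C}^1}\leq C(1+\|\nabla\theta\|_\infty)\log(e+\|\theta\|_{H^4}).\]
By \eqref{energy} and Gronwall's lemma, the solution continues as long as $\|\nabla\theta\|_\infty$ stays bounded. It therefore suffices to prove \eqref{lip} on the interval of existence.

\subsection{The modulus}

Put
\[W(r)=\int_0^r\frac{d\eta}{1+\sqrt\eta+\eta\log(1+\eta)},\qquad q(r)=\frac{W(r)}r-W'(r).\]
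Then $W$ is a strictly concave modulus, $W(r)<r$ for $r>0$, and $q>0$. As $r\to0$,
\[W=r-\tfrac23r^{3/2}+O(r^2),\qquad q\sim\tfrac13\sqrt r,\qquad\Omega_W=O(r\log(1/r)).\]
As $r\to\infty$,
\[W\sim\log\log r,\qquad W'\sim\frac1{r\log r},\qquad q\sim\frac Wr,\qquad\Omega_W=O(W\log r).\]
By continuity there are absolute constants $A_1,c_1>0$ such that
\begin{equation}\label{W}
\Omega_W(r)W'(r)\leq A_1q(r),\qquad q(r)\geq c_1\min(r,1/r)\qquad(r>0).
\end{equation}
Let $m=\osc\theta_0$ and $\epsilon=\min(1,1/(\pi AA_1))$. Define $r_0>1$ by $\epsilon W(r_0)=m+1$, so that $r_0\leq\exp\exp(C(1+m))$. Finally set
\[\omega(\xi)=\epsilon W(B\xi),\qquad B=1+r_0\|\nabla\theta_0\|_\infty+\frac{3\pi r_0^2}{c_1\epsilon}\sqrt K\,(1+\sqrt Km).\]
We claim that, throughout the interval of existence,
\begin{equation}\label{strict}
|\theta(x,t)-\theta(y,t)|<\omega(d(x,y))\qquad(x\neq y).
\end{equation}
This gives $\|\nabla\theta\|_\infty\leq\epsilon B$, and hence \eqref{lip}.

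The claim holds at $t=0$. Indeed, for $0<\xi\leq r_0/B$ concavity gives $\omega(\xi)\geq(m+1)B\xi/r_0>\|\nabla\theta_0\|_\infty\xi$, while $\omega(\xi)>m$ for larger $\xi$.

A smooth function $f$ that obeys $\omega$ satisfies $\|\nabla f\|_\infty<\omega'(0)$. To see this, follow the geodesic in the direction of the largest gradient, and compare $\|\nabla f\|_\infty\xi+O(\xi^2)$ with the expansion of $\omega$, which has a negative term of order $\xi^{3/2}$. So if \eqref{strict} holds at some time, it persists at nearby times for pairs close to the diagonal, and by compactness for all other pairs.

If the claim fails, there is thus a first time $t_1>0$ at which it does. At that time $\theta$ obeys $\omega$, and there are points $x,y$ with
\begin{equation}\label{touch}
\theta(x)-\theta(y)=\omega(\xi),\qquad\xi=d(x,y)>0,\qquad\partial_t(\theta(x)-\theta(y))\geq0.
\end{equation}
Put $r=B\xi$. Since $\omega(\xi)\leq m$, we have $r\leq r_0$.

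Let $c$ be a unit speed minimizing geodesic from $y$ to $x$. For small $\delta>0$, the function $\theta-\omega\big(\xi-\delta+d(c(\xi-\delta),\cdot)\big)$ is smooth near $x$, and by the triangle inequality it has a maximum there. Hence $\nabla\theta(x)=\omega'(\xi)c'(\xi)$. In the same way $\nabla\theta(y)=\omega'(\xi)c'(0)$. By \eqref{drift} and \eqref{W},
\[|u\cdot\nabla\theta(x)-u\cdot\nabla\theta(y)|\leq A\epsilon^2B\,\Omega_W(r)W'(r)\leq\frac{\epsilon B}\pi q(r).\]
For the dissipation we have
\[2\Lambda_\R\omega(\xi)=\frac2\pi\int_0^\infty\frac{2\omega(\xi)-\omega(\xi+\eta)-\omega(\xi-\eta)}{\eta^2}\,d\eta.\]
The numerator is nonnegative, by concavity for $\eta\leq\xi$ and by oddness and subadditivity for $\eta>\xi$. For $\eta\geq2\xi$ it is at least $2\omega(\xi)-2\xi\omega'(\xi)$. Hence
\[2\Lambda_\R\omega(\xi)\geq\frac2\pi\Big(\frac{\omega(\xi)}\xi-\omega'(\xi)\Big)=\frac{2\epsilon B}\pi q(r).\]
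Now apply Theorem \ref{three}. We have $\omega(\xi)\leq r$, $\xi\leq r$ and $q(r)\geq c_1r/r_0^2$, so
\[\partial_t(\theta(x)-\theta(y))\leq-\frac{\epsilon B}\pi q(r)+3\sqrt K(1+\sqrt Km)\,r\leq r\Big(3\sqrt K(1+\sqrt Km)-\frac{c_1\epsilon B}{\pi r_0^2}\Big).\]
The right side is negative by the choice of $B$. This contradicts \eqref{touch} and completes the proof.

\section{Acknowledgments}

Several ideas used above are borrowed. Proving \eqref{ineq} through a positive semigroup goes back to \cite{CM,CI}. Lemma \ref{rearr} combines the symmetrization of \cite{Eh} with the inequalities of \cite{BL}; see \cite{Ko} for related sharp Gaussian comparisons along the Ricci flow. The passage from space forms to Gaussian measures is a variant of Poincar\'e's classical limit. Theorem \ref{three} is obtained by subordination from \cite{AC}. The breakthrough argument, the quantity $\Omega_\omega$ and the shape of the modulus $W$ come from \cite{KNV}.

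\end{document}
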